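\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sEnd}{\mathscr{E}\!\mathit{nd}}
\newcommand{\sExt}{\mathscr{E}\!\mathit{xt}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bfB}{\mathbf{B}}

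\title[Beyond the Miyaoka--Yau bound]{Terminal $\bQ$-Fano threefolds: stability of the tangent sheaf and an inequality beyond the Miyaoka--Yau bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-rational terminal $\bQ$-Fano threefold $X$ has stable tangent sheaf and satisfies
\[
c_1(X)^3\leq \frac94\, c_2(X)c_1(X).
\]
The same inequality holds for every K\"ahler--Einstein terminal $\bQ$-Fano threefold which is not a quotient of $\bP^3$. This gives an optimal gap in the Miyaoka--Yau inequality, attained by the smooth quadric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{$\bQ$-Fano variety} we mean a normal $\bQ$-factorial projective variety of Picard number one with ample anti-canonical divisor. Terminal $\bQ$-Fano threefolds are the three-dimensional Mori fibre spaces over a point. Their numerical classification \cite{Kaw92,BK22} combines Reid's orbifold Riemann--Roch formula with an upper bound for the ratio
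\[
b_X\coloneqq \frac{c_1(X)^3}{c_2(X)c_1(X)},
\]
called a \emph{Kawamata--Miyaoka-type inequality}. Such bounds come from applying the Bogomolov--Gieseker inequality to the tangent sheaf $\sT_X$, or to the \emph{canonical extension}
\begin{equation}\label{e.canext}
0\longrightarrow \sO_X\longrightarrow \sE_X\longrightarrow \sT_X\longrightarrow 0
\end{equation}
defined by $c_1(X)$ (see \cite{Tia92,GKP22}). They depend on the \emph{Fano index}
\[
q\bQ(X)\coloneqq\max\{q\mid -K_X\sim_{\bQ}qA,\ A\in\Cl(X)\}.
\]
H.~Liu and J.~Liu treated the case $q\bQ(X)\geq 3$, and H.~Liu recently added the case $q\bQ(X)\leq 2$.

\begin{thm}[\textit{cf.} {\cite[Theorem 1.2]{LL25} and \cite[Theorems 1.6 and 4.3]{Liu26}}]\label{t.known}
Let $X$ be a terminal $\bQ$-Fano threefold. Then $b_X\leq 121/41$, with equality only for $\bP(1,2,3,5)$. If $q\bQ(X)\leq 2$, then $b_X\leq 8/3$.
\end{thm}

This method has two limitations. Firstly, $\sT_X$ is stable if $X$ is smooth \cite{PW95}, but it can be unstable if $X$ is singular \cite[Section 4]{LL23}, and the unstable case has required a separate treatment ever since \cite{Kaw92}. Secondly, even when $\sE_X$ is stable, the Bogomolov--Gieseker inequality gives nothing better than the Miyaoka--Yau bound $b_X\leq 8/3$.

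This paper deals with both. Our first result confines the unstable case to rational varieties.

\begin{thm}\label{t.stable}
Let $X$ be a terminal $\bQ$-Fano threefold. If $X$ is not rational, then $\sT_X$ is stable.
\end{thm}

Our main result goes below the Miyaoka--Yau bound.

\begin{thm}\label{t.main}
Let $X$ be a terminal $\bQ$-Fano threefold. Assume that $X$ is not rational, or that $\sE_X$ is stable. Then we have
\[
c_1(X)^3\leq \frac94\,c_2(X)c_1(X).
\]
\end{thm}

Thus $b_X>9/4$ is a numerical criterion for rationality. The sheaf $\sE_X$ is always stable if $q\bQ(X)=1$, so in this case the constant $8/3$ in Theorem~\ref{t.known} drops to $9/4$ unconditionally. Moreover, $\sE_X$ is polystable if $X$ admits a K\"ahler--Einstein metric (see \cite[Theorem B and the comment following it]{DGP}). As an application we obtain the following gap theorem.

\begin{thm}\label{t.gap}
Let $X$ be a terminal $\bQ$-Fano threefold such that $\sE_X$ is polystable, for instance a K\"ahler--Einstein one. Then either $X$ is a finite quotient of $\bP^3$ and $b_X=8/3$, or $b_X\leq 9/4$.
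\end{thm}

The smooth quadric has $b_X=54/24=9/4$. So the constant is optimal in Theorem~\ref{t.gap} and in the stable case of Theorem~\ref{t.main}.

Behind these results is a linear constraint on Reid's basket $\bfB_X$. Put
\begin{equation}\label{e.beta}
(\beta_1,\dots,\beta_5)\coloneqq\left(\frac32,\ \frac{16}{9},\ \frac{27}{14},\ \frac{32}{15},\ \frac{200}{89}\right).
\end{equation}
All these numbers are smaller than $9/4$.

\begin{thm}\label{t.basket}
Let $X$ be as in Theorem~\ref{t.main}. Assume that $q\coloneqq q\bQ(X)\leq 5$ and $b_X>\beta_q$. Then we have
\[
3h^0(X,-K_X)+\sum_{Q\in\bfB_X}(4r_Q-2)\leq 90.
\]
\end{thm}

Let us outline the proofs. If $\sT_X$ is not stable, then $X$ carries a foliation of rank one or two with rational leaves. In rank one, the family of leaves has a section. In rank two, we run a minimal model program on the generic leaf, which is a surface over $\bC(\bP^1)$. Terminality bounds its pseudo-effective threshold, and an estimate of log canonical thresholds then shows that it is rational over $\bC(\bP^1)$ (see Section~\ref{s.stable}). The geometry of leaves used here goes back to \cite{AD13} and \cite[Proposition 3.8]{LL23}.

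For Theorem~\ref{t.basket}, we apply the Bogomolov--Gieseker inequality to extensions of $\sE_X$ by $\sE_X\otimes\omega_X$ and find that they all split. It follows that the Euler form of the canonical extension is at most one, and the orbifold Riemann--Roch formula turns this into the stated inequality (see Section~\ref{s.end}). Proving a vanishing by destabilizing an extension is the classical method of Bogomolov, Mumford and Reider. The idea of improving the Bogomolov--Gieseker inequality by means of $\chi(E,E)\leq 1$ is due to Dr\'ezet and Le Potier \cite{DLP85}, and C.~Li \cite{Li19} used it on smooth Fano threefolds through tilt stability.

Finally, we remark that the hypothesis of Theorem~\ref{t.main} cannot be dropped: we have $b_X=25/9$ for $\bP(1^3,2)$ and $b_X=25/11$ for $X_4\subset\bP(1^2,2^2,3)$. We do not classify the rational threefolds with $b_X>9/4$, and we do not claim that $9/4$ is optimal among non-rational threefolds or among those of index one.

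\section{Preliminaries}

We work over $\bC$, except in Section~\ref{ss.surface}. From now on, $X$ is a terminal $\bQ$-Fano threefold, $U$ is its smooth locus, $q\coloneqq q\bQ(X)$, and $A$ is a Weil divisor with $-K_X\sim_{\bQ}qA$. The set $X\setminus U$ is finite, and $A$ generates $\Cl(X)$ modulo numerical equivalence. Stability always means slope stability with respect to $A$.

\subsection{Orbifold Riemann--Roch formula}

An orbifold point $Q\in\bfB_X$ has type $\frac1r(1,-1,b)$, where $r=r_Q$ and $b=b_Q$ are coprime and $0<b\leq r/2$. Let $\phi_Q$ be the $r$-periodic function such that
\[
\phi_Q(k)=\frac{k(r-k)}{2r}\quad\text{for } 0\leq k\leq r.
\]
By \cite[Section 10]{Rei87}, a divisor which is locally equivalent to $iK_X$, with $0\leq i\leq r$, acquires at $Q$ the correction term
\[
c_Q(i)=-i\,\frac{r^2-1}{12r}+\sum_{j=0}^{i-1}\phi_Q(jb)
\]
in the Riemann--Roch formula. The function $\phi_Q$ is even and its sum over a period is $(r^2-1)/12$. Hence
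\begin{equation}\label{e.sym}
c_Q(i)+c_Q(r-i)=-\phi_Q(ib).
\end{equation}
The Riemann--Roch formula and the Kawamata--Viehweg vanishing theorem also give
\begin{equation}\label{e.RR}
\begin{split}
c_2(X)c_1(X)&=24-\sum_{Q\in\bfB_X}\Bigl(r_Q-\frac1{r_Q}\Bigr),\\
h^0(X,-K_X)&=\frac12c_1(X)^3+3-\sum_{Q\in\bfB_X}\phi_Q(b_Q).
\end{split}
\end{equation}
Recall that $c_2(X)c_1(X)>0$ by \cite[Proposition 1]{Kaw92}.

\subsection{Canonical extension}

The bundle $\sE_X|_U$ is the Atiyah algebra of $\sO_U(D)$ for any ample Weil divisor $D$. In other words, its sections are the invariant vector fields on the associated $\bC^*$-torsor, and $\sO_U\subset\sE_X|_U$ is spanned by the Euler field. In particular, the differential of a non-zero section of $\sO_X(D)$ is a non-zero map $\sE_X\to\sO_X(D)$.

For a torsion-free sheaf $\sG$ on $X$, we define an integer $\deg\sG$ and a rational number $p(\sG)$ by
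\[
c_1(\sG)\equiv(\deg\sG)A\quad\text{and}\quad 2\ch_2(\sG)\cdot A=p(\sG)A^3.
\]
The last product is computed on a general hyperplane section, which lies in $U$. Put $p_X\coloneqq p(\sE_X)$. Then
\begin{equation}\label{e.bp}
b_X=\frac{2q^2}{q^2-p_X}.
\end{equation}

\begin{lem}[\textit{cf.} {\cite[Proposition 3.6]{LL23} and \cite[Proposition 2.9]{Liu26}}]\label{l.ample}
Every non-zero torsion-free quotient of $\sT_X$ or of $\sE_X$ has positive degree.
\end{lem}

It follows that \eqref{e.canext} does not split, and that subsheaves of $\sE_X$ of rank at most three have degree at most $q-1$. In particular, $\sE_X$ is stable if $q=1$.

\begin{lem}\label{l.BG}
Let $\sG$ be a torsion-free sheaf of rank $n$ on $X$. Let $\lambda_1\geq\dots\geq\lambda_n$ be numbers with sum $\deg\sG$ such that every subsheaf of rank $s$ has degree at most $\lambda_1+\dots+\lambda_s$. Then $p(\sG)\leq\sum\lambda_i^2$.
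\end{lem}

\begin{proof}
Let $\mu_1\geq\dots\geq\mu_n$ be the Harder--Narasimhan slopes of $\sG$, repeated according to the ranks. The Bogomolov--Gieseker inequality for the graded pieces gives $p(\sG)\leq\sum\mu_i^2$. By assumption $(\lambda_i)$ majorises $(\mu_i)$, so $\sum\mu_i^2\leq\sum\lambda_i^2$.
\end{proof}

\subsection{Foliations}

A \emph{foliation} is a saturated subsheaf of $\sT_X$ closed under the Lie bracket. The following is \cite[Theorem 1.1]{CP19}, applied on a resolution of $X$.

\begin{thm}\label{t.CP}
A semi-stable foliation of positive degree on $X$ has algebraic leaves, and the closure of a general leaf is rationally connected.
\end{thm}

We also use two results of Seidenberg in characteristic zero \cite{Sei66,Sei67}. A vector field on a variety lifts to the normalisation, and the reduced irreducible components of an invariant subscheme are invariant.

\section{Stability of the tangent sheaf}\label{s.stable}

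In this section we prove Theorem~\ref{t.stable}. Since $X$ is rationally connected, it is rational as soon as it is birational to the product of $\bP^1$ and a surface.

\subsection{Subsheaves of rank one}

\begin{prop}\label{p.rank1}
If $\sT_X$ has a non-zero global section or a rank one subsheaf of positive degree, then $X$ is rational.
\end{prop}

\begin{proof}
In the first case, the automorphism group of $X$ is a linear algebraic group of positive dimension. It contains $\mathbb G_a$ or $\mathbb G_m$, so $X$ is birationally ruled.

In the second case, the saturation of the subsheaf is a foliation $\sL$ of positive degree. By Theorem~\ref{t.CP}, there are a resolution $\pi\colon\tilde X\to X$ and a morphism $f\colon\tilde X\to Y$ onto a surface whose general fibre $C\cong\bP^1$ maps to the closure of a leaf. The exceptional locus $E$ of $\pi$ is a divisor as $X$ is $\bQ$-factorial. It meets $C$, because $\pi_*f^*H$ is ample for a general very ample divisor $H$ on $Y$.

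Let $z\in C\cap E$, and let $(X',x')$ be the index one cover of the germ $(X,\pi(z))$. The foliation induced on $X'$ is invertible by \cite[Section 5]{Kaw88}, so it is generated by a vector field $\partial$. The fibre of $\pi$ through $z$ has positive dimension, and $E\to Y$ is finite near $z$. So infinitely many $\partial$-invariant curves pass through $x'$. By the flow-box theorem, $\partial$ must preserve the maximal ideal of $x'$.

Consider the normalisation of a branch in $X'$ lying over the germ $(C,z)$, with local coordinate $w$. The lift of $\partial$ to this branch preserves a non-zero proper ideal, so it is a holomorphic multiple of $w\partial_w$. Up to a unit, $w\partial_w$ is the pull-back of a vector field on $(C,z)$ with a simple zero. Hence, for $m$ sufficiently divisible, the natural rational map $\pi^*\sL^{[m]}|_C\dashrightarrow\sT_C^{\otimes m}$ is regular and vanishes to order at least $m$ at every point of $C\cap E$. We get
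\[
0<\pi^*c_1(\sL)\cdot C\leq 2-\#(C\cap E).
\]
So $E$ meets $C$ in exactly one point. Then $f$ has a rational section, and $X$ is birational to $\bP^1\times Y$.
\end{proof}

\subsection{A rationality criterion for surfaces}\label{ss.surface}

Let $k\coloneqq\bC(\bP^1)$. A smooth projective geometrically rational surface over $k$ has a $k$-point, and it is rational over $k$ if $K^2\geq5$ (see \cite{GHS03} and \cite[Section 4]{Isk96}). Singularities of pairs will be tested over $\bar k$.

\begin{lem}\label{l.half}
Let $S_0\to B$ be a Mori fibre space over $k$, where $S_0$ is a smooth geometrically rational surface which is not rational over $k$. Let $F$ be the class of a geometric fibre if $B$ is a curve, and put $F=0$ otherwise. Let $D$ be an effective $\bQ$-divisor defined over $k$ such that $D\equiv-K_{S_0}-s'F$ with $s'\geq0$. Then $(S_0,\frac12D)$ is log canonical.
\end{lem}

\begin{proof}
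Write $K=K_{S_0}$, so that $K^2\leq4$. If $B$ is a point, then $S_0$ is a del Pezzo surface of degree at most four, and its $\alpha$-invariant is at least $2/3$ by \cite[Theorem 1.7]{Che08}. So we may assume that $S_0\to B$ is a conic bundle. It has no section over $k$.

Let $C$ be a horizontal curve, irreducible over $k$, and put $n=C\cdot F\geq2$. Since $\rho(S_0)=2$, we can write $C\equiv\frac n2(-K-y_CF)$. As $C$ has at most $n$ geometric components, we have $(K+C)\cdot C\geq-2n$, which reads
\[
(n-1)y_C\leq 2+\frac{K^2}{4}(n-2)\leq n.
\]
If $n\geq3$, then $y_C\leq3/2$. If $n=2$, then $y_C=\chi(\sO_C)$. So either $y_C\leq 3/2$, or $y_C=2$ and $C_{\bar k}$ consists of two disjoint sections. In the latter case we call $C$ \emph{special}.

Write the horizontal part of $D$ as $H=\sum_C\frac{2h_C}{C\cdot F}C$. Then $\sum h_C=1$. Let $h$ be the sum of the $h_C$ over the special curves. The two components of a singular geometric fibre are conjugate, so $D-H$ is a combination of full geometric fibres. The sum $\kappa$ of their coefficients satisfies
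\[
\kappa=\sum h_Cy_C-s'\leq 2h+\frac32(1-h).
\]
Hence $\kappa\leq2$ and $1-h\leq4-2\kappa$.

Let $x$ be a geometric point and $F_x$ the fibre through it. If $F_x$ is smooth at $x$, then $(S_0,F_x+\frac12H)$ is log canonical at $x$ by inversion of adjunction, since $H\cdot F=2$. As $\kappa\leq 2$, so is $(S_0,\frac12D)$.

Assume that $x$ is the node of $F_x=F_1+F_2$, and put $c=\max\{\kappa,1\}$. Sections do not pass through $x$, so the local intersection numbers satisfy $(H\cdot F_i)_x\leq1-h\leq4-2c$. By inversion of adjunction, the boundaries
\[
F_1+(c-1)F_2+\tfrac12H\quad\text{and}\quad (c-1)F_1+F_2+\tfrac12H
\]
are log canonical at $x$. Their average is at least $\frac12D$ near $x$.
\end{proof}

\begin{lem}\label{l.local}
Let $D$ and $M$ be effective $\bQ$-divisors without common components on a smooth surface germ $(S,x)$. Assume that $(S,\frac12D)$ is log canonical, $\mult_xM\leq1$ and $(D\cdot M)_x\leq4$. Then $(S,\frac13D+\frac23M)$ is log canonical.
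\end{lem}

\begin{proof}
By Varchenko's theorem \cite[Theorem 6.40]{KSC04}, it suffices to test monomial valuations in arbitrary local coordinates. Let $v$ be such a valuation, with weights $(1,\alpha)$ and $\alpha\geq1$. We have to show that $v(D)+2v(M)\leq3(1+\alpha)$. The three assumptions give, respectively,
\[
v(D)\leq2(1+\alpha),\qquad v(M)\leq\alpha,\qquad v(D)v(M)\leq\alpha\,(D\cdot M)_x\leq4\alpha.
\]
If $v(M)\leq(1+\alpha)/2$, we conclude by the first inequality. Otherwise $m\coloneqq v(M)$ lies in $[(1+\alpha)/2,\alpha]$, and $v(D)+2v(M)\leq 4\alpha/m+2m$. The right-hand side is convex in $m$. Its values at the endpoints are $8\alpha/(1+\alpha)+1+\alpha$ and $4+2\alpha$, and both are at most $3(1+\alpha)$.
\end{proof}

\begin{prop}\label{p.surface}
Let $S'$ be the minimal resolution of a normal projective geometrically rational surface $S$ over $k$. Let $N'$ be the pull-back of an ample $\bQ$-divisor on $S$, and let $t\geq2$ be a rational number. Assume that
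\begin{enumerate}
\item $K_{S'}+(1+t)N'$ is big;
\item $K_{S'}+\Delta'+tN'\equiv0$ for an effective $\bQ$-divisor $\Delta'$ with $\lfloor\Delta'\rfloor\neq0$.
\end{enumerate}
Then $S$ is rational over $k$.
\end{prop}

\begin{proof}
Assume that $S$ is not rational over $k$. As $K_{S'}$ is nef over $S$, the divisor $K_{S'}+cN'$ is nef for $c\gg0$. So we can run the $K_{S'}$-MMP over $k$ with scaling of $N'$. It yields a morphism $\sigma\colon S'\to S_0$, a Mori fibre space $S_0\to B$ and a rational number $\tau>0$ such that, with $N_0=\sigma_*N'$ and $F$ as in Lemma~\ref{l.half},
\[
K_{S_0}+\tau N_0\equiv sF\quad\text{and}\quad K_{S'}+\tau N'=\sigma^*(K_{S_0}+\tau N_0)+E.
\]
Here $s\geq0$, and $E$ is effective and exceptional. We have $\tau<1+t$ by (1).

Let $M'$ be a general member of $|n\tau N'|$ divided by $n$, where $n$ is large and divisible, and put $M=\sigma_*M'$. Since $E\geq 0$, the pair $(S_0,M)$ is canonical and klt. In particular, $M$ has multiplicity at most one at every geometric point. It has no common component with $\Delta_0\coloneqq\sigma_*\Delta'$.

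Put $\varepsilon\coloneqq1-t/\tau$. Then
\[
\varepsilon<\frac1{1+t}\leq\frac13\quad\text{and}\quad \Delta_0\equiv-\varepsilon K_{S_0}-(1-\varepsilon)sF.
\]
By (2), the pair $(S',\Delta'+(1-\varepsilon)M')$ is not klt and has numerically trivial log canonical divisor. So $\sigma$ is crepant for it, and
\begin{equation}\label{e.nonklt}
(S_0,\Delta_0+(1-\varepsilon)M)\ \text{is not klt}.
\end{equation}
As $\Delta_0$ is effective, we have $\varepsilon\geq0$. If $\varepsilon=0$, then $\Delta_0=0$, which contradicts \eqref{e.nonklt}. So we may put $D\coloneqq\Delta_0/\varepsilon$. Then $D\equiv-K_{S_0}-s'F$ with $s'\geq s$, and $M\equiv-K_{S_0}+sF$. Hence $D\cdot M\leq K_{S_0}^2\leq4$. By Lemmas~\ref{l.half} and~\ref{l.local}, the pair $(S_0,\frac13D+\frac23M)$ is log canonical. Since $(S_0,M)$ is klt and
\[
\Delta_0+(1-\varepsilon)M=3\varepsilon\left(\tfrac13D+\tfrac23M\right)+(1-3\varepsilon)M,
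\]
this contradicts \eqref{e.nonklt}.
\end{proof}

\subsection{Subsheaves of rank two}

\begin{prop}\label{p.rank2}
If $\sT_X$ has a rank two subsheaf $\sF$ of degree at least $2q/3$, then $X$ is rational.
\end{prop}

\begin{proof}
We may assume that $\sF$ is saturated. Write $\deg\sF=q-e$. Then $0<e\leq q/3$ by Lemma~\ref{l.ample}. The bracket $\wedge^2\sF\to\sT_X/\sF$ vanishes as $q-e>e$, so $\sF$ is a foliation. By Proposition~\ref{p.rank1}, we may assume that it is stable. By Theorem~\ref{t.CP}, its leaves form a pencil of rational surfaces. Let $\pi\colon\tilde X\to X$ be a resolution on which the pencil becomes a fibration over $\bP^1$, with generic fibre $\tilde S$. Let $S$ be the normalisation of the image of $\tilde S$ in $X_k$, and let $S'$ be the minimal resolution of $S$. Put
\[
N\coloneqq eA\quad\text{and}\quad t\coloneqq (q-e)/e\geq2,
\]
and let $N'$ be the pull-back of $N$ to $S'$. It suffices to check the two conditions of Proposition~\ref{p.surface}.

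\textit{Condition (1).} Since $X$ is terminal, we have
\[
K_{\tilde X}+(1+t)\pi^*N\sim_{\bQ}\sum a_GG
\]
with $a_G>0$ for every $\pi$-exceptional prime divisor $G$. A general member of the pencil is ample, and its pull-back to $\tilde S$ is a big divisor supported on $\bigcup G|_{\tilde S}$. So $\sum a_GG|_{\tilde S}$ is big, and so is its push-forward to $S'$.

\textit{Condition (2).} A codimension one point of $S$ lies over a point of codimension at most two in $X$. There $X$ is smooth and the reflexive sheaf $\sF$ is free, with a basis $v_1,v_2$. These vector fields lift to $S$. The zeros of $v_1\wedge v_2$ thus define an effective integral divisor $\Delta$ on $S$ such that $K_S+\Delta\sim_{\bQ}-tN|_S$.

Two general members of the pencil are ample, so their intersection contains a curve $\Gamma$. This curve lies in every member, and it is invariant under $\sF$. Hence $v_1$ and $v_2$ are both tangent to any curve of $S$ lying over $\Gamma$, and such a curve is a component of $\Delta$. Define $\Delta'$ so that $K_{S'}+\Delta'$ is the pull-back of $K_S+\Delta$. It is effective because the resolution is minimal, and $\lfloor\Delta'\rfloor\neq0$.
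\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.stable}]
The slope of $\sT_X$ is $q/3$. So the theorem follows from Propositions~\ref{p.rank1} and~\ref{p.rank2}.
\end{proof}

\begin{cor}\label{c.simple}
Assume that $X$ is not rational. Then the subsheaves of $\sE_X$ of rank one have degree at most $0$, and those of rank two have degree less than $2q/3$. Moreover, $\End(\sE_X)=\bC$.
\end{cor}

\begin{proof}
The bounds follow from \eqref{e.canext} and Propositions~\ref{p.rank1} and~\ref{p.rank2}. Let $\varphi\in\End(\sE_X)$. Since $H^0(X,\sT_X)=0$, we have $H^0(X,\sE_X)=H^0(X,\sO_X)$. After subtracting a scalar, we may thus assume that $\varphi$ factors through a map $\sT_X\to\sE_X$. The induced endomorphism of $\sT_X$ is a scalar by stability, and it is zero because \eqref{e.canext} does not split. So $\varphi$ comes from a map $\sT_X\to\sO_X$, which vanishes by Lemma~\ref{l.ample}.
\end{proof}

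\section{Endomorphisms of the canonical extension}\label{s.end}

Throughout this section we make the following assumption, where $\beta_q$ is defined in \eqref{e.beta}:
\begin{equation}\tag{$\star$}\label{e.star}
q\leq5,\quad b_X>\beta_q,\quad\text{and $X$ is not rational or $\sE_X$ is semi-stable}.
\end{equation}

\subsection{A vanishing theorem}

\begin{prop}\label{p.vanishing}
We have $H^1(U,\sEnd(\sE_X)\otimes\omega_X)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{l.ample}, Corollary~\ref{c.simple} and \eqref{e.star}, a subsheaf of $\sE_X$ of rank $i$ has degree at most $u_i$, where $u_0=0$, $u_4=q$ and the other $u_i$ are given in the table below.

Assume that there is a non-split extension
\[
0\longrightarrow\sE_X\otimes\omega_X\longrightarrow\sG\longrightarrow\sE_X\longrightarrow0
\]
on $U$, and extend $\sG$ to a reflexive sheaf on $X$. Then $\deg\sG=-2q$ and $p(\sG)=2p_X+2q^2$.

Let $\sG'\subset\sG$ be a subsheaf. Denote by $i$ and $j$ the ranks of the image and of the kernel of $\sG'\to\sE_X$. Then
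\[
\deg\sG'\leq u_i+u_j-jq.
\]
For $(i,j)=(4,0)$ this inequality is strict. Indeed, otherwise $\sG'\to\sE_X$ is an isomorphism in codimension one, and its inverse extends to a splitting over $U$. Since degrees are integers, we get $\deg\sG'\leq q-1$ in this case. So a subsheaf of rank $s$ has degree at most $m_s$, with $m_s$ as follows. In the fourth column, exponents denote repetitions.
\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $u_1,u_2,u_3$ & $m_1,\dots,m_8$ & $\lambda_1,\dots,\lambda_8$ & $\sum\lambda_i^2$\\
\hline
$1$ & $0,0,0$ & $0,0,0,0,0,-1,-2,-2$ & $(0)^5,(-\frac23)^3$ & $\frac43$\\
\hline
$2$ & $0,1,1$ & $0,1,1,1,0,-1,-3,-4$ & $(\frac12)^2,(0)^2,(-1)^2,(-\frac32)^2$ & $7$\\
\hline
$3$ & $0,1,2$ & $0,1,2,2,0,-2,-4,-6$ & $(\frac23)^3,0,(-2)^4$ & $\frac{52}3$\\
\hline
$4$ & $1,2,3$ & $1,2,3,3,1,-2,-5,-8$ & $(1)^3,0,-2,(-3)^3$ & $34$\\
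\hline
$5$ & $1,3,4$ & $1,3,4,4,1,-2,-6,-10$ & $(\frac32)^2,1,0,(-3)^2,(-4)^2$ & $\frac{111}2$\\
\hline
\end{tabular}
\end{center}
In each row we have $m_s\leq\lambda_1+\dots+\lambda_s$, with equality for $s=8$. Lemma~\ref{l.BG} gives $2p_X+2q^2\leq\sum\lambda_i^2$, that is,
\[
p_X\leq-\tfrac13,\ -\tfrac12,\ -\tfrac13,\ 1,\ \tfrac{11}4\qquad\text{for } q=1,2,3,4,5,
\]
respectively. By \eqref{e.bp} this means $b_X\leq\beta_q$, which contradicts \eqref{e.star}.
\end{proof}

We will repeatedly use the following remark. An extension of two sheaves of depth at least two at the points outside $U$ splits as soon as it splits over $U$.

The existence of $\bQ$-smoothings is known for Fano threefolds with ordinary terminal singularities \cite{San16}. Under \eqref{e.star}, we get it without any restriction on the singularities.

\begin{lem}\label{l.smoothing}
The threefold $X$ has a $\bQ$-Gorenstein deformation to a Fano threefold whose singularities are exactly the cyclic quotient points of $\bfB_X$.
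\end{lem}

\begin{proof}
Such a deformation exists near each singular point by \cite[(6.4)]{Rei87}. The obstructions to globalising it lie in $H^2(X,\sT_X)$, which is dual to
\[
\Ext^1(\sT_X,\omega_X)\subset H^1(U,\Omega^1_X\otimes\omega_X).
\]
We have $H^0(U,\omega_X)=0$. We also have $\Hom_U(\sE_X,\sT_X\otimes\omega_X)=0$: by Lemma~\ref{l.ample}, the image of a non-zero map would have positive degree, whereas subsheaves of $\sT_X\otimes\omega_X$ have degree at most zero. So \eqref{e.canext} and its dual give inclusions
\[
H^1(U,\Omega_X^1\otimes\omega_X)\subset H^1(U,\sE_X^*\otimes\omega_X)\subset H^1(U,\sEnd(\sE_X)\otimes\omega_X),
\]
and the last group vanishes by Proposition~\ref{p.vanishing}.
\end{proof}

\subsection{The Euler form}

Let $\cX$ be the Deligne--Mumford stack with coarse space $X$ whose charts are the local index one covers. It is proper, contains $U$, and has isolated hypersurface singularities. The Atiyah class of $\omega_{\cX}$ defines a locally split extension
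\[
0\longrightarrow\Omega^1_{\cX}\longrightarrow\sP\longrightarrow\sO_{\cX}\longrightarrow0,
\]
where $\Omega^1_{\cX}$ is the sheaf of K\"ahler differentials. The sheaf $\sP$ has projective dimension at most one, hence depth at least two at closed points, and $\sP|_U\cong\sE_X^*|_U$. In particular, $\dim\End(\sP)=\dim\End(\sE_X)$. We put
\[
\chi_X\coloneqq\sum_i(-1)^i\dim\Ext^i_{\cX}(\sP,\sP).
\]

\begin{lem}\label{l.upper}
We have $\chi_X\leq\dim\End(\sE_X)$, and the inequality is strict if $\cX$ is singular.
\end{lem}

\begin{proof}
As $\sP$ is perfect and $\cX$ is Gorenstein, Serre duality identifies $\Ext^i(\sP,\sP)$ with the dual of $\Ext^{3-i}(\sP,\sP\otimes\omega_{\cX})$. This vanishes for $i>3$, and also for $i=2$ by Proposition~\ref{p.vanishing}. Hence
\[
\chi_X\leq\dim\End(\sE_X)-\dim\Ext^1(\sP,\sP).
\]
Now consider the exact sequence
\[
\Ext^1(\sP,\sP)\longrightarrow H^0(\cX,\sExt^1(\sP,\sP))\longrightarrow H^2(\cX,\sEnd(\sP)).
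\]
The last group is dual to $\Ext^1(\sEnd(\sP),\omega_{\cX})$, so it also vanishes by Proposition~\ref{p.vanishing}. The middle group contains $H^0(\cX,\sExt^1(\Omega^1_{\cX},\sO_{\cX}))$, the space of equivariant first-order deformations of the index one covers. This space is non-zero if $\cX$ is singular, because a singular cover can be smoothed equivariantly \cite[(6.4)]{Rei87}.
\end{proof}

\begin{prop}\label{p.chi}
We have
\[
\chi_X=3h^0(X,-K_X)+\sum_{Q\in\bfB_X}(4r_Q-2)-89.
\]
\end{prop}

\begin{proof}
Along the deformation of Lemma~\ref{l.smoothing}, the stacks $\cX$ form a flat family of local hypersurfaces, and the sheaves $\sP$ form a flat perfect family. So $\chi_X$ is constant, and so is the right-hand side by \eqref{e.RR}. We may therefore compute on a general fibre, where $\cX$ is smooth and $\sP$ is a vector bundle.

We have $\ch(\sEnd(\sP))=16+(3c_1^2-8c_2)$. In Kawasaki's Riemann--Roch formula \cite{Kws79}, the contribution of an orbifold point $Q$ depends only on the representation of its stabiliser on the fibre, and it is additive. If $Q$ has type $\frac1r(1,-1,b)$, then the weights of $\sP$ are $0,1,-1,b$ up to a common sign. So the weights of $\sEnd(\sP)$ are four zeros together with
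\[
\pm1,\quad\pm1,\quad\pm2,\quad\pm(b-1),\quad\pm b,\quad\pm(b+1).
\]
By \eqref{e.sym}, replacing two trivial weights by $\pm k$ changes the contribution by $-\phi_Q(k)$. Moreover,
\[
2\phi_Q(1)+\phi_Q(2)=2-\frac3r,\qquad \phi_Q(b-1)+\phi_Q(b+1)=2\phi_Q(b)-\frac1r.
\]
Comparing with the trivial bundle of rank $16$, we obtain
\[
\chi_X=16+\frac32c_1(X)^3-4c_2(X)c_1(X)-\sum_{Q\in\bfB_X}\Bigl(3\phi_Q(b_Q)+2-\frac4{r_Q}\Bigr).
\]
Substituting \eqref{e.RR} gives the result.
\end{proof}

For instance, the formula gives $16$ for $\bP^3$, $19$ for $\bP(1^3,2)$ and $1$ for the smooth quadric. In each case this is the dimension of $\End(\sE_X)$.

\begin{cor}\label{c.94}
If $\chi_X\leq1$, then $b_X\leq9/4$.
\end{cor}

\begin{proof}
Eliminating $h^0(X,-K_X)$ from \eqref{e.RR} and Proposition~\ref{p.chi} yields
\[
\frac94c_2(X)c_1(X)-c_1(X)^3=\frac23(1-\chi_X)+\sum_{Q\in\bfB_X}\theta(r_Q,b_Q),
\]
where
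\[
\theta(r,b)\coloneqq\frac{8r-4}3-\frac94\Bigl(r-\frac1r\Bigr)-\frac{b(r-b)}r.
\]
We have $\theta(2,1)=1/8$ and $\theta(4,1)=7/48$. For any other $r$, we use $b(r-b)\leq(r^2-1)/4$ and get
\[
\theta(r,b)\geq\frac{(r-3)(r-5)}{6r}\geq0.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{t.main} and~\ref{t.basket}}

\subsection{Case $q\bQ(X)\leq5$}

Assume that $X$ is not rational or that $\sE_X$ is stable. In both cases $\End(\sE_X)=\bC$, by Corollary~\ref{c.simple} in the first one. If $b_X>\beta_q$, then \eqref{e.star} holds, and so $\chi_X\leq1$ by Lemma~\ref{l.upper}. Now Theorem~\ref{t.basket} follows from Proposition~\ref{p.chi}. As $\beta_q<9/4$, Theorem~\ref{t.main} for $q\leq 5$ follows from Corollary~\ref{c.94}.

\subsection{Case $q\bQ(X)\geq6$}

Here we rely on the list of numerical types in \cite[Table 2]{LL25}. The following lemma completes the proof of Theorem~\ref{t.main}.

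\begin{lem}\label{l.large}
If $q\geq6$ and $b_X>9/4$, then $X$ is rational and $\sE_X$ is not semi-stable.
\end{lem}

\begin{proof}
The numerical type of $X$ is one of the following rows of that table, where $j$ is the least positive integer such that $|jA|\neq\emptyset$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
No. & 7 & 8 & 11 & 19 & 23 & 25 & 28 & 30 & 31\\
\hline
$q$ & 7 & 7 & 7 & 8 & 9 & 11 & 13 & 17 & 19\\
\hline
$j$ & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 2 & 3\\
\hline
\end{tabular}
\end{center}
In each case there is a non-zero map $\sE_X\to\sO_X(jA)$ with $j<q/4$. So $\sE_X$ is not semi-stable.

If $q\geq8$, then $X$ is rational by the main theorem of \cite{Pro22}. In cases No.~7 and No.~11 we have $b_X=49/17$, that is, $p_X=15$. If $X$ were not rational, then by Lemma~\ref{l.ample} and Corollary~\ref{c.simple} we could apply Lemma~\ref{l.BG} to $\sE_X$ with $(\lambda_i)=(2,2,2,1)$. This would give $p_X\leq13$. In case No.~8 we have $q=7$ and $\dim|-K_X|=18$, and $X$ is a hypersurface $X_6\subset\bP(1,2^2,3,5)$ by \cite[Theorem 1.1]{Pro16}. Its equation has degree at most one in the last variable, so $X$ is rational.
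\end{proof}

\section{The polystable case}

In this section we prove Theorem~\ref{t.gap}. Assume that $\sE_X$ is polystable and $b_X>9/4$. Then $q\leq5$ by Lemma~\ref{l.large}, so \eqref{e.star} holds. We have $\chi_X\geq2$ by Corollary~\ref{c.94}, and $\sE_X$ is decomposable by Theorem~\ref{t.main}.

It suffices to show that $p_X\geq q^2/4$. Indeed, the semi-stable sheaf $\sE_X$ then attains equality in the Bogomolov--Gieseker inequality. So $b_X=8/3$, and $X$ is a finite quotient of $\bP^3$ by \cite[Theorem 1.3]{GKP22}.

\begin{lem}\label{l.smooth}
The stack $\cX$ is smooth.
\end{lem}

\begin{proof}
Assume that $\cX$ has a singular point $x$. Then $\dim\End(\sE_X)\geq3$ by Lemma~\ref{l.upper}. So $\sE_X$ is not the sum of two stable sheaves of ranks one and three, and therefore $\sP$ is the sum of two sheaves of rank two. The minimal presentation of $\sP$ at $x$ has a single relation, so one of the two summands is free at $x$. Thus $\Omega^1_{\cX}\oplus\sO_{\cX}$ surjects onto $\sO_{\cX}^{\oplus2}$ on a chart at $x$, and so $\Omega^1_{\cX}$ surjects onto $\sO_{\cX}$. This is impossible, since every vector field vanishes at an isolated singular point.
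\end{proof}

\subsection{The sheaf $\sE_X$ has a summand of rank one}

Then $q=4$, and we may choose $A$ so that the summand is $\sO_X(A)$. Put $R\coloneqq\bigoplus_{m\geq0}H^0(X,mA)$. The inclusion of the summand is a derivation $\partial$ of $R$ of degree $-1$. The projection onto it is a one-form $\eta$ of degree $1$ on the $\bC^*$-torsor over $U$, and $\eta(\partial)=1$.

The form $d\eta$ is a section of $\wedge^2\sE_X^*\otimes\sO_X(A)$ over $U$. This sheaf is semi-stable of negative slope, so $d\eta=0$. By Cartan's formula, $\eta=dy$, where $y\in R_1$ is the contraction of $\eta$ with the Euler field. Now $\partial$ is locally nilpotent and $\partial y=1$, so $R=R'[y]$ with $R'=\ker\partial$.

The affine cone $\Spec R'$ is the open subset $\{y\neq0\}$ of $X$. By Lemma~\ref{l.smooth}, its index one cover is smooth at the vertex, so it is the spectrum of a graded polynomial ring. Choosing homogeneous semi-invariant variables shows that $X$ is toric. If $D_0,\dots,D_3$ are its invariant prime divisors, then
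\[
p_X=\sum(\deg D_i)^2\geq\frac14\Bigl(\sum\deg D_i\Bigr)^2=\frac{q^2}4.
\]

\subsection{The sheaf $\sE_X$ is the sum of two stable sheaves of rank two}

Then $q\in\{2,4\}$. We regard the summands $\sE_1$ and $\sE_2$ as vector bundles on $\cX$. Let $V\to\cX$ be the $\bC^*$-torsor of $\omega_{\cX}$. It is a smooth fourfold whose tangent bundle is the pull-back of $\sE_1\oplus\sE_2$. For $i\neq j$, the bracket $\det\sE_i\to\sE_j$ vanishes by stability. So the $\sE_i$ define complementary regular foliations on $V$, and $V$ is locally a product $V_1\times V_2$ of surfaces. The Euler field preserves both foliations. Hence its components $e_i\in H^0(\cX,\sE_i)$ are locally vector fields on the factors $V_i$.

We may assume that $e_1\neq0$. It has no divisorial zeros, because $\sE_1$ is stable of slope at most one. So its zero scheme $Z\subset\cX$ represents $c_2(\sE_1)$. By the product structure, $Z_{\mathrm{red}}$ is a disjoint union of smooth curves.

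The image of $\sE_2$ in the tangent bundle of $\cX$ is a foliation $\sF\cong\sE_2$ with normal bundle $\det\sE_1$ and singular scheme $Z$. Its transversal type along $Z$ is the vector field $e_1$ on $V_1$. By Theorem~\ref{t.CP}, the leaves of $\sF$ form a pencil. Its members are ample, so its base locus is a non-empty union of components of $Z$. In particular, $Z\neq\emptyset$. As the Euler field vanishes nowhere, we also get $e_2\neq0$.

Let $\Gamma$ be a component of $Z_{\mathrm{red}}$. If $\Gamma$ were disjoint from the base locus, it would lie in the critical locus of the map to $\bP^1$, hence in a single member of the pencil. It would then miss the other members, contradicting their ampleness. So $\Gamma$ is a base curve, and $e_1$ has infinitely many separatrices at the corresponding point of $V_1$.

Let $a$ and $a'$ be the eigenvalues of $e_1$ at this point. The preimage of $\Gamma$ in $V$ is a leaf of $\sE_2$, along which $\det\sE_1$ carries the flat Bott connection. The covariant derivative and the Lie derivative along the Euler field differ by $\pm(a+a')$. If $a+a'=0$, then the connection descends to $\Gamma$, which is impossible as $\det\sE_1$ is ample. So the linear part of $e_1$ is not nilpotent. A reduced singularity of a planar foliation has at most two separatrices, so we must have $aa'\neq0$ and $a/a'\in\bQ_{>0}$.

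Consequently, $Z$ is reduced and the Baum--Bott index $(a+a')^2/(aa')$ of each component is at least $4$. The Baum--Bott formula \cite{BB72}, applied near a general hyperplane section, gives
\[
c_1(\sE_1)^2\cdot A\geq4\,Z\cdot A=4\,c_2(\sE_1)\cdot A.
\]
Hence $p(\sE_1)\geq\frac12(\deg\sE_1)^2=q^2/8$. Since $e_2\neq0$, the same argument applies to $\sE_2$. So $p_X\geq q^2/4$, which finishes the proof of Theorem~\ref{t.gap}.\qed

\end{document}
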